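\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\PB}{\mathcal{PB}}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Sym}{\mathcal S}
\newcommand{\bbE}{\mathbb E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gl}[2]{[#1\,|\,#2]}
\newcommand{\floorn}{\lfloor n/2\rfloor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\idrank}{idrank}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\codom}{codom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Ideals of Motzkin and partial Brauer monoids via half-diagrams}
\author{Claude}
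\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolinka, East and Gray determined which ideals of the partial Brauer monoid and the Motzkin monoid are idempotent-generated. They also calculated the rank of every ideal, and the rank and idempotent rank of its idempotent-generated subsemigroup. We give a short, self-contained proof of these results, most of which is common to the two monoids. It rests on two constructions: one moves a strand of a half-diagram, and the other expresses a non-maximal projection in terms of diagrams of larger rank. The proof also explains the formulae: the rank of each ideal below the top two is the number of its maximal projections.

\medskip
\noindent{\it Keywords}: Partial Brauer monoids, Motzkin monoids, half-diagrams, projections, ideals, rank, idempotent rank.

\noindent MSC: 20M20; 20M17, 05E16.
\end{abstract}

\section{Introduction}\label{sect:intro}

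The partial Brauer monoid $\PB_n$ and its planar submonoid, the Motzkin monoid $\M_n$, belong both to representation theory and to semigroup theory. In the former they supply bases for the partial Brauer and Motzkin algebras \cite{BH,MM}. In the latter they are natural test cases for questions first asked about transformations. Howie \cite{Howie} proved that the non-invertible transformations of a finite set are products of idempotents, and Howie and McFadden \cite{HM} found the smallest number of idempotents needed to generate each proper ideal of the full transformation monoid. East and Gray \cite{EG} did the same for the partition, Brauer and Jones monoids.

The corresponding problems for $\PB_n$ and $\M_n$ were solved by Dolinka, East and Gray \cite{DEG}. Write $I_r$ for the ideal of diagrams with at most $r$ transversals, and let $n\geq2$. Their main results \cite[Theorems 3.14 and 4.12]{DEG} are that
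\begin{align*}
\rank(I_r(\PB_n))&=\binom nr a(n-r)+\binom n{r-1}(n-r)!! &&\text{for $0\leq r\leq n-2$,}\\
\rank(I_r(\M_n))&=m(n,r)+m'(n,r-1) &&\text{for $0\leq r\leq n-1$;}
\end{align*}
that these ideals are idempotent-generated for all $r\leq n-2$ in the first case, and precisely for $r<\floorn$ in the second; and that rank and idempotent rank then agree. (The numbers $a$, $m$ and $m'$ are defined in Sections \ref{sect:PB} and \ref{sect:M}.) Their proof, the only one we know of, takes the monoids one at a time and passes through some twenty preparatory results. These include normal forms, several inductions that factorise order-preserving maps, a separate treatment of the maximal subgroups, and an analysis according to the parity of the rank. It also draws on results about ideals of monoids of partial bijections.

Here we work with half-diagrams whose strands are numbered. Idempotent generation then becomes a question about moving counters along a row of $n$ points, and the numbering takes care of the subgroups. One further identity produces every projection from the maximal ones, with no distinction of parity. Together these give both formulae. No result from the literature is needed.

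Several ingredients have earlier sources. Half-diagrams are familiar from the cellular structure of diagram algebras \cite{GL,BH}. Reading products of idempotents as paths in a graph goes back to Graham \cite{Graham} and FitzGerald \cite{FitzGerald}; for graphs on projections see \cite{EG,EA}. Our links between half-diagrams are the factorisations of the identity discussed by Kauffman \cite{Kauffman}, and related graphs for the Temperley--Lieb monoid appear in \cite{KST}. From \cite{DEG} we take the generating sets themselves, the notions of nested block and cosparse set, and the device of looking at the first factor of a product. Particular instances of our two constructions also occur there, in Lemmas 3.5 and 4.7 and in Lemmas 4.4 and 4.15, respectively. What we add is their general form, and the connectivity argument that lets them replace the rest.

Section \ref{sect:prelim} sets up half-diagrams. Section \ref{sect:proj} contains the argument common to both monoids. The two main theorems are deduced in Sections \ref{sect:PB} and \ref{sect:M} (Theorems \ref{thm:PB} and \ref{thm:M}). In those sections we also recover the companion results of \cite{DEG} on the top two ideals and on idempotent-generated subsemigroups (Theorems \ref{thm:PBtop} and \ref{thm:Mtop}, and Proposition \ref{prop:EM}), so that every ideal is covered.

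We write $[n]=\{1,\ldots,n\}$. As in \cite{DEG}, $k!!$ means $k(k-2)\cdots1$ for odd $k$ and $0$ for even $k$, and $\binom n{-1}=0$. We assume throughout that $n\geq2$. (For $n\leq1$ both monoids are chains of $n+1$ idempotents, and $I_r$ has rank and idempotent rank $r+1$.)

\section{Preliminaries}\label{sect:prelim}

The subsemigroup generated by a set $X$ is written $\la X\ra$. For a finite semigroup $S$, we write $\bbE(S)$ for the subsemigroup generated by the idempotents, and $\rank(S)$ for the least size of a generating set. When $S=\bbE(S)$, the least size of a generating set of idempotents is $\idrank(S)$.

\subsection{Diagram monoids}

A \emph{diagram} is a partition of $[n]\cup[n]'$ into blocks of size at most $2$, drawn as a graph with upper row $1,\ldots,n$ and lower row $1',\ldots,n'$. Its blocks are \emph{transversals} $\{x,y'\}$, \emph{hooks} (pairs within one row) and \emph{singletons}. To multiply $\al$ by $\be$, identify the lower row of $\al$ with the upper row of $\be$; two outer vertices share a block of $\al\be$ when a path joins them. This defines $\PB_n$. The diagrams that can be drawn between the two rows without crossings form $\M_n$. From now on, $\K$ denotes either of these monoids.

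The \emph{rank} of a diagram $\al$ is its number of transversals. The sets of their upper and lower ends, viewed in $[n]$, are $\dom(\al)$ and $\codom(\al)$. We put $D_r=\{\al\in\K:\rank(\al)=r\}$ and $I_r=D_0\cup\cdots\cup D_r$. By the definition of the product,
\begin{equation}\label{eq:persist}
\text{every upper hook and upper singleton of $\al$ is a block of $\al\be$,}
\end{equation}
so $\dom(\al\be)\subseteq\dom(\al)$. The dual statements hold too, and each $I_r$ is an ideal. (It is well known that there are no other ideals.)

Interchanging the rows gives an involution $\al\mapsto\al^*$ with $(\al\be)^*=\be^*\al^*$. A \emph{projection} is a diagram $p$ with $p=p^2=p^*$, and $P_r$ is the set of projections in $D_r$. For $A\subseteq[n]$, the projection $\id_A$ has transversals $\{x,x'\}$ for $x\in A$, and no hooks. Multiplying on the left by $\id_A$ just deletes the edges at upper vertices outside $A$. We write $\ve_x=\id_{[n]\setminus\{x\}}$.

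\subsection{Half-diagrams}

A \emph{half-diagram} $u$ of rank $s$ is a sequence $u_1,\ldots,u_s$ of distinct points of $[n]$, called \emph{posts}, together with a partition of the other points into \emph{blocks}, each a hook or a singleton. When $\K=\M_n$, we say that a pair $\{x,y\}$ \emph{nests} the points strictly between $x$ and $y$, and we require that $u_1<\cdots<u_s$, that hooks do not cross, and that no hook nests a post. When $\K=\PB_n$ there are no such requirements, and \emph{by convention nothing is nested}. A block is \emph{unnested} if no hook nests any of its points.

For half-diagrams $u,v$ of the same rank, let $\gl uv$ be the diagram with the blocks of $u$ in its upper row, those of $v$ in its lower row, and transversals $\{u_i,v_i'\}$. The diagrams of this form are exactly the elements of $\K$, and $\gl uv^*=\gl vu$. We put $p_u=\gl uu$.

Call half-diagrams $v,w$ of the same rank \emph{linked}, written $v\sim w$, if for every $i$ the posts $v_i$ and $w_i$ are joined by a path, possibly of length zero, made of hooks of $v$ and $w$. This relation is symmetric, and half-diagrams with the same sequence of posts are linked. Following these paths through the middle row of a product, we see that
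\begin{equation}\label{eq:product}
\gl tu\,\gl vw=\gl tw\qquad\text{whenever $u\sim v$.}
\end{equation}
In particular, $\al=\gl uv$ satisfies $\al\al^*=p_u$ and $\al\al^*\al=\al$. It follows that the projections are exactly the $p_u$. Moreover, any idempotent $e$ equals $e(ee)^*e=(ee^*)(e^*e)$, so
\begin{equation}\label{eq:E}
\bbE(I_r)=\la P_0\cup\cdots\cup P_r\ra.
\end{equation}
Let $\approx$ be the transitive closure of $\sim$. If $u\sim v\sim\cdots\sim w$, then $p_up_v\cdots p_w=\gl uw$ by \eqref{eq:product}. Thus, for half-diagrams of rank $s$,
\begin{equation}\label{eq:path}
u\approx w\quad\Longrightarrow\quad\gl uw\in\la P_s\ra.
\end{equation}

\section{Products of projections}\label{sect:proj}

We begin by showing how a post may be moved within a $\approx$-class.

\begin{lemma}\label{lem:move}
Suppose the post sequences of $u$ and $v$ differ in just one entry, which is $x$ in $u$ and $y$ in $v$. Suppose some point $z$ is a post of neither and, if $\K=\M_n$, lies between $x$ and $y$. Then $u\approx v$.
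\end{lemma}

\begin{proof}
Let $\hat u$ have the posts of $u$ and the single hook $\{y,z\}$, and let $\hat v$ have the posts of $v$ and the single hook $\{x,z\}$. These are allowed when $\K=\M_n$, since both post sequences increase and so no post lies between $x$ and $y$. The path $x,z,y$ (Figure \ref{fig}, left) shows that $\hat u\sim\hat v$. Hence $u\sim\hat u\sim\hat v\sim v$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\foreach \x in {1,...,4} {\fill (\x,3) circle (.12);}
\draw (1,3)--(1,5) (4,3)--(4,1);
\draw (2,3) to[out=90,in=90] (4,3);
\draw (1,3) to[out=-90,in=-90] (2,3);
\node at (.5,3) {$x$}; \node at (2.35,2.6) {$z$}; \node at (4.5,3) {$y$};
\node at (-.5,4.2) {$\hat u$}; \node at (-.5,1.8) {$\hat v$};
\begin{scope}[shift={(9,0)}]
\foreach \x in {1,...,5} {\fill (\x,2) circle (.12); \fill (\x,4) circle (.12);}
\draw (1,2)--(1,4);
\draw (2,4) to[out=-50,in=-130] (5,4);
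\draw (2,2) to[out=50,in=130] (5,2);
\node at (.3,3) {$p$}; \node at (2,4.5) {$x$}; \node at (5,4.5) {$y$};
\node at (6.5,3) {$=$};
\end{scope}
\begin{scope}[shift={(16,0)}]
\foreach \x in {1,...,5} {\foreach \y in {0,2,4,6} {\fill (\x,\y) circle (.12);}}
\draw (1,0)--(1,6) (2,6)--(4,4) (5,6)--(5,4) (2,4)--(2,2) (4,2)--(2,0) (5,2)--(5,0);
\draw (4,4) to[out=-90,in=-90] (5,4);
\draw (4,2) to[out=90,in=90] (5,2);
\node at (6,5) {$\al$}; \node at (6,3) {$q$}; \node at (6,1) {$\al^*$};
\end{scope}
\end{tikzpicture}
\caption{The link in Lemma \ref{lem:move} (left), and Case 2 of Lemma \ref{lem:descent} (right).}
\label{fig}
\end{figure}

Call a half-diagram \emph{mobile} if it has two non-posts, which we require to be adjacent when $\K=\M_n$.

\begin{prop}\label{prop:connected}
If $u$ and $v$ are mobile of rank $s$, then $u\approx v$, and so $\gl uv\in\la P_s\ra$.
\end{prop}

\begin{proof}
The $\approx$-class of a half-diagram depends only on its sequence of posts, so we may ignore hooks.

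Let $\K=\PB_n$. Lemma \ref{lem:move} lets us move any post to any non-post, since a second non-post is available as $z$. For $i=1,\ldots,s$ in turn, move the $i$th post of $u$ to $v_i$ if it is not already there, first moving aside any later post that occupies $v_i$. This gives $u\approx v$.

Let $\K=\M_n$. Record a half-diagram as a word of length $n$, with $1$ for a post and $0$ for a non-post. Lemma \ref{lem:move} allows the replacements
\[
100\leftrightarrow001\qquad\text{and}\qquad1000\leftrightarrow0001
\]
anywhere in a word. By the first, a factor $00$ can be carried past any letter, so a mobile word is equivalent to one of the form $W00$. Using both, $0100\approx0001\approx1000$, and therefore
\[
U\,01\,V\,00\approx U\,0100\,V\approx U\,1000\,V\approx U\,10\,V\,00
\]
for any words $U,V$ of total length $n-4$. We can thus sort $W$, and every mobile word of rank $s$ is equivalent to $1^s0^{n-s}$.
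\end{proof}

We next decide which projections are needed as generators. For $0\leq r\leq n-1$, and with $P_{-1}=\emptyset$, put
\[
\Om_r=P_r\cup\{p_u\in P_{r-1}:\text{$u$ has no unnested singleton}\}.
\]

\begin{lemma}\label{lem:lower}
If $p\in\Om_r$ and $p=\al\be$ with $\al\in I_r$ and $\be\in\K$, then $\al\al^*=p$. Consequently, if $S$ is a semigroup with $\Om_r\subseteq S\subseteq I_r$, then any generating set of $S$ contains, for each $p\in\Om_r$, an element $\al$ with $\al\al^*=p$. In particular, $\rank(S)\geq|\Om_r|$.
\end{lemma}

\begin{proof}
By \eqref{eq:persist}, $X=\dom(\al)\setminus\dom(p)$ is a union of upper blocks of $p$, and the other upper hooks and singletons of $p$ are those of $\al$. Also $|X|\leq r-\rank(p)\leq1$. If $X=\{x\}$, then $p$ has rank $r-1$, and $x$ is a singleton of $p$. It is unnested, since $x\in\dom(\al)$ and $p$ has the same upper hooks as $\al$. This contradicts $p\in\Om_r$. So $X=\emptyset$, which means that $\al\al^*=p$. For the rest, consider the first factor when $p$ is written as a product of generators.
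\end{proof}

For $1\leq x\leq n-2$, let $\mu_x\in P_{n-3}$ be the projection whose half-diagram has just the two blocks $\{x,x+2\}$ and $\{x+1\}$.

\begin{lemma}\label{lem:descent}
Let $0\leq s\leq r\leq n-1$ and $p\in P_s\setminus\Om_r$. Then
\[
p=\al q\al^*\qquad\text{for some $q\in P_{s+1}$ and $\al\in D_k$, where $s<k\leq r$.}
\]
We may take $\al\in\la P_k\ra$, except possibly when $\K=\M_n$, $r=n-1$ and $p$ is one of the $\mu_x$.
\end{lemma}

\begin{proof}
Write $p=p_u$, and note that $s<r$. If $u$ has an unnested singleton, call it $B$. Otherwise $s\leq r-2$, since $p\notin\Om_r$, and we let $B$ be an unnested hook, say the block of the leftmost non-post. Either way, $k=s+|B|\leq r$. Let $w$ be the half-diagram of rank $k$ obtained from $u$ by making the points of $B$ into posts (and renumbering).

Consider any half-diagram $v$ of rank $k$. Put $\al=\gl wv$, and let $C$ be the set of posts of $v$ that $\al$ joins to $B$. Suppose $v$ has a non-post $z$ that is not nested by $C$. Let $q$ be the projection whose domain consists of $z$ and the posts of $v$ outside $C$, which has $C$ as an upper block, and whose other upper vertices are singletons. Since $B$ nests no post of $w$, the block $C$ nests no post of $v$, and so $q\in P_{s+1}$. In the product $\al q\al^*$, the blocks of $w$ survive in both rows, the $s$ posts of $u$ pass through to themselves, and $B$ is closed up into a block of each row by way of $C$. This accounts for every outer vertex, so $\al q\al^*=p$. It remains to choose $v$ and $z$. Note that $w$ has a non-post, as $k\leq n-1$.

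\smallskip\noindent{\bf Case 1.} If some non-post $z$ of $w$ is not nested by $B$, take $v=w$. Then $\al=p_w\in P_k$.

\smallskip\noindent{\bf Case 2.} Otherwise $\K=\M_n$ and $B=\{x,y\}$, where $y\geq x+2$ and the non-posts of $w$ are exactly $x+1,\ldots,y-1$. Form $v$ by deleting the hooks of $w$ and moving the post $x$ to $y-1$. Then $C=\{y-1,y\}$, and we take $z=x$ (Figure \ref{fig}, right). If $y\geq x+3$, then $w$ and $v$ are mobile, so $\al\in\la P_k\ra$ by Proposition \ref{prop:connected}. If $y=x+2$, then $p=\mu_x$ and $r=k=n-1$.
\end{proof}

\begin{thm}\label{thm:common}
Let $0\leq r\leq n-1$. If $\K=\M_n$ and $r=n-1$, then $\bbE(I_r)$ is generated by $\Om_r\cup\{\mu_1,\ldots,\mu_{n-2}\}$. In every other case,
\[
\bbE(I_r)=\la\Om_r\ra\qquad\text{and}\qquad\rank(\bbE(I_r))=\idrank(\bbE(I_r))=|\Om_r|.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:descent}, each projection of $I_r$ outside the proposed generating set is a product of projections of $I_r$ of larger rank. By descending induction on rank, the set generates all the projections of $I_r$. Now apply \eqref{eq:E} and Lemma \ref{lem:lower}.
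\end{proof}

\begin{rem}
Projections are naturally ordered by inclusion of the right ideals $p\K$. Lemma \ref{lem:lower} shows that the members of $\Om_r$ are maximal among the projections of $I_r$. By Lemma \ref{lem:descent}, any other projection lies below some $\al\al^*\in I_r$ of larger rank. So $\Om_r$ is precisely the set of maximal projections of $I_r$.
\end{rem}

\section{The partial Brauer monoid $\PB_n$}\label{sect:PB}

In this section $\K=\PB_n$. Let $a(j)$ be the number of partitions of a $j$-element set into blocks of size at most $2$, so that $a(0)=a(1)=1$ and $a(j)=a(j-1)+(j-1)a(j-2)$ for $j\geq2$.

\begin{thm}[{\cite[Theorem 3.14]{DEG}}]\label{thm:PB}
For $0\leq r\leq n-2$, the ideal $I_r(\PB_n)$ is idempotent-generated, and
\[
\rank(I_r)=\idrank(I_r)=\binom nr a(n-r)+\binom n{r-1}(n-r)!!.
\]
\end{thm}

\begin{proof}
Every half-diagram of rank at most $n-2$ is mobile, so $I_r=\bbE(I_r)$ by Proposition \ref{prop:connected}. By Theorem \ref{thm:common}, it remains to count $\Om_r$. A member of rank $r$ is given by its domain and a partition of the other $n-r$ points into blocks of size at most $2$. A member of rank $r-1$ is given by its domain and a perfect matching of the other $n-r+1$ points.
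\end{proof}

We now turn to the top two ideals. The diagrams without hooks are the partial bijections of $[n]$. They form a submonoid containing $D_{n-1}$ and the symmetric group $D_n=\Sym_n$. For $x<y$, let $\tau_{xy}\in P_{n-2}$ be the projection with upper hook $\{x,y\}$. Then $\Om_{n-1}$ consists of the $n$ projections $\ve_x$ and the $\binom n2$ projections $\tau_{xy}$.

\begin{thm}[{\cite[Propositions 3.15 and 3.16, Theorem 3.18]{DEG}}]\label{thm:PBtop}
Neither $I_{n-1}$ nor $\PB_n$ is idempotent-generated. Further:
\begin{itemize}
\item[(i)] $\bbE(I_{n-1})=P_{n-1}\cup I_{n-2}$ has rank and idempotent rank $\binom{n+1}2$, and $\bbE(\PB_n)=\{1\}\cup\bbE(I_{n-1})$ has rank and idempotent rank $\binom{n+1}2+1$;
\item[(ii)] $\rank(I_{n-1})$ is $\binom{n+1}2$ if $n\leq3$, and $\binom{n+1}2+1$ if $n\geq4$;
\item[(iii)] $\rank(\PB_n)$ is $3$ if $n=2$, and $4$ if $n\geq3$.
\end{itemize}
\end{thm}

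\begin{proof}
(i) A product of projections that lies outside $I_{n-2}$ involves only $1$ and the $\ve_x$, and so is itself $1$ or some $\ve_x$. With Theorem \ref{thm:PB}, this gives both descriptions. As $D_{n-1}\neq P_{n-1}$, it also gives the opening assertion. The ranks come from Theorem \ref{thm:common}, the identity costing one extra generator.

(ii) Let $d$ be the least size of a set $X\subseteq D_{n-1}$ with $D_{n-1}\subseteq\la X\ra$. A generating set of $I_{n-1}$ has at least $d$ elements of rank $n-1$, and at least $\binom n2$ of rank $n-2$ by Lemma \ref{lem:lower}. Conversely, such a set $X$ and the $\tau_{xy}$ generate $\Om_{n-1}$, and hence $I_{n-2}$. So $\rank(I_{n-1})=d+\binom n2$.

The value of $d$ is classical (cf.\ \cite{GH}). Regard each $\al\in X$ as an arrow from $\dom(\al)$ to $\codom(\al)$, in a digraph whose $n$ vertices are the $(n-1)$-subsets of $[n]$. A product stays in $D_{n-1}$ exactly when its arrows form a walk. So the digraph is strongly connected, and $d\geq n$. If $|X|=n$, the digraph is a cycle, so the permutations of $[n-1]$ are all powers of one element, and $n\leq3$. On the other hand, $D_{n-1}$ is generated by a cycle of $n$ arrows through all the vertices whose product is the permutation $(1\,2\cdots n{-}1)$ of $[n-1]$, together with the transposition $(1\,2)$ of $[n-1]$ if $n\geq4$. Thus $d=n$ for $n\leq3$, and $d=n+1$ otherwise.

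(iii) A generating set must contain generators for $\Sym_n$ (one if $n=2$, and two if $n\geq3$), an element of rank $n-1$, and an element with a hook. These are all different. Conversely, $\Sym_n\ve_1\Sym_n=D_{n-1}$, and $\Sym_n\tau_{12}\Sym_n$ contains every $\tau_{xy}$. So $\Sym_n\cup\{\ve_1,\tau_{12}\}$ generates $\PB_n$, as in (ii).
\end{proof}

\section{The Motzkin monoid $\M_n$}\label{sect:M}

In this section $\K=\M_n$, so half-diagrams correspond bijectively to projections. Let $m(n,r)$ be the number of half-diagrams of rank $r$, and $m'(n,r)$ the number of these with no unnested singleton, where $m'(n,-1)=0$. These are the numbers of \cite{DEG}; in particular, $m(n,0)$ is the $n$th Motzkin number. By definition,
\[
|\Om_r|=m(n,r)+m'(n,r-1).
\]
In particular $|\Om_{n-1}|=n+(n-1)$, since a hook in a half-diagram of rank $n-2$ joins adjacent points.

A set $A\subseteq[n]$ is \emph{cosparse} if its complement has no two adjacent points. Thus a half-diagram is mobile exactly when its set of posts is not cosparse.

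\begin{prop}[{\cite[Proposition 4.10, Theorems 4.16 and 4.17]{DEG}}]\label{prop:EM}
For $0\leq r\leq n$, the semigroup $\bbE(I_r)$ consists of the $\id_A$ with $A$ cosparse and $|A|\leq r$, together with the elements of $I_r$ whose domain and codomain are both non-cosparse. It equals $I_r$ if and only if $r<\floorn$.
\end{prop}

\begin{proof}
The listed elements lie in $\bbE(I_r)$, by Proposition \ref{prop:connected}. For the converse, by \eqref{eq:E} and symmetry, it suffices to show that a product of projections $\al=p_1\cdots p_k$ with cosparse domain has the form $\id_A$. An upper hook of $p_1$ with left end $x$ would put both $x$ and $x+1$ outside $\dom(p_1)\supseteq\dom(\al)$. So $p_1=\id_B$ for some $B$. The domain of $p_2\cdots p_k$ then contains $\dom(\al)$, and is cosparse too, so we are done by induction on $k$.

The smallest cosparse sets have size $\floorn$. Since $0<\floorn<n$, some diagram of this rank has a cosparse domain and a different codomain. The last assertion follows.
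\end{proof}

\begin{thm}[{\cite[Theorems 4.12, 4.13 and 4.16]{DEG}}]\label{thm:M}
For $0\leq r\leq n-1$,
\[
\rank(I_r(\M_n))=m(n,r)+m'(n,r-1).
\]
For $r\leq n-2$, this is also the rank and the idempotent rank of $\bbE(I_r)$. The ideal $I_r$ is idempotent-generated precisely when $r<\floorn$, and then $\idrank(I_r)=\rank(I_r)$. Finally, $\rank(\M_n)=2n$.
\end{thm}

\begin{proof}
The assertions about idempotents follow from the rank formula, Theorem \ref{thm:common} and Proposition \ref{prop:EM}. Also $\M_n=\{1\}\cup I_{n-1}$, so $\rank(\M_n)=1+\rank(I_{n-1})$. By Lemma \ref{lem:lower}, it remains only to generate $I_r$ with $|\Om_r|$ elements.

List the half-diagrams of rank $r$ as $u^1,\ldots,u^m$. Following \cite[Lemma 2.2]{DEG}, replace the $m$ projections of rank $r$ in $\Om_r$ by
\[
\gl{u^1}{u^2},\ \gl{u^2}{u^3},\ \ldots,\ \gl{u^m}{u^1},
\]
and let $T$ be the semigroup generated by the resulting set. By \eqref{eq:product}, going round this cycle produces every $\gl{u^i}{u^j}$. So $T$ contains $D_r$, and hence $\Om_r$.

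Now let $s<r$, and suppose inductively that $D_k\subseteq T$ for all $s<k\leq r$. Lemma \ref{lem:descent} gives $P_s\subseteq T$. Let $u,v$ be hook-free half-diagrams of rank $s$ that differ by moving one post to an adjacent point. Since $s\leq n-2$, some point is a post of neither. Making it a post of both gives $u^+$ and $v^+$ of rank $s+1$, and
\[
\gl uv=p_u\,\gl{u^+}{v^+}\in T.
\]
Any two hook-free half-diagrams of rank $s$ are related by a sequence of such moves, so by \eqref{eq:product} every hook-free element of $D_s$ lies in $T$. For arbitrary $u,v$ of rank $s$, let $\bar u,\bar v$ be the results of deleting their hooks. Then $\gl uv=p_u\,\gl{\bar u}{\bar v}\,p_v\in T$, again by \eqref{eq:product}. So $D_s\subseteq T$, and by induction $T=I_r$.
\end{proof}

Only the idempotent-generated subsemigroups of the top two ideals are left.

\begin{thm}[{\cite[Theorem 4.17]{DEG}}]\label{thm:Mtop}
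The rank and idempotent rank of $\bbE(I_{n-1})$ are both $3n-3$, and those of $\bbE(\M_n)=\{1\}\cup\bbE(I_{n-1})$ are both $3n-2$.
\end{thm}

\begin{proof}
The identity costs one extra generator, so consider $\bbE(I_{n-1})$. Theorem \ref{thm:common} provides a generating set of $(2n-1)+(n-2)$ projections. By Lemma \ref{lem:lower}, it is enough to show that any generating set contains, for each $x$, an element $\al$ with $\al\al^*=\mu_x$.

Write $\mu_x$ as a shortest product of generators, say $\mu_x=\al\be$ with $\al$ the first factor. By \eqref{eq:persist} and planarity, either $\al\al^*=\mu_x$, or else $\dom(\al)=[n]\setminus\{x+1\}$. In the second case $\al=\ve_{x+1}$, by Proposition \ref{prop:EM}. Then $\{x,x+2\}$ is a hook of $\be$, so $x+1$ is a singleton of $\be$, by planarity. But now $\be=\ve_{x+1}\be=\mu_x$, and the product was not shortest.
\end{proof}

\begin{rem}
Cutting a half-diagram at its $r$ posts leaves $r+1$ half-diagrams of rank $0$. So $m(n,r)$ and $m'(n,r)$ are the coefficients of $t^{n-r}$ in $M^{r+1}$ and $R^{r+1}$, where the generating functions of the Motzkin and Riordan numbers are determined by $M=1+tM+t^2M^2$ and $R=1+t^2MR$.
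\end{rem}

\end{document}
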